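\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\KN}{{\bf KN}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\ov}{\overline}
\newcommand{\hh}{{\tt h}}
\newcommand{\yy}{{\tt y}}
\newcommand{\zz}{{\tt z}}
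\newcommand{\pair}[2]{\langle #1,\alpha_{#2}^\vee\rangle}
\newcommand{\ps}[1]{[\![#1]\!]}

\begin{document}
\title[A Pieri rule for extremal weight crystals]
{A Pieri rule and the Grothendieck ring of extremal weight crystals of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heo's description of the Grothendieck ring of extremal weight crystals of types $\fb_\infty$, $\fc_\infty$, $\fd_\infty$ as an iterated Ore extension, and of the realization of level-zero extremal weight crystals by Lecouvey's tableaux. The main step is a Pieri rule, which we derive from the tensor product rule for crystals. In type $\fd_\infty$ the original description omits one quadratic relation, which we supply. The same proof also determines the ring when odd levels are included.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

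\section{Introduction}

Let $\g$ be one of the infinite rank affine Lie algebras $\fb_\infty$, $\fc_\infty$, $\fd_\infty$. To each integral weight $\lambda$, Kashiwara \cite{Kas94} attaches an extremal weight $U_q(\g)$-module with a crystal $B(\lambda)$. In general $B(\lambda)$ has neither a highest weight element nor a character, and tensor products of such crystals depend on the order of the factors.

In type $A$, Kwon \cite{K09,K11} describes the Grothendieck ring of these crystals as a ring of differential operators. In types $BCD$, Lecouvey \cite{Le09} studies tensor powers of the vector representation by means of infinite rank Kashiwara--Nakashima (KN) tableaux. Naito and Sagaki \cite{NS12} decompose tensor products in all nonnegative levels, using Lakshmibai--Seshadri paths and multiplicity formulas of Koike. Building on these works, Heo proves two main results. The first identifies Lecouvey's tableaux with the extremal weight crystals of level zero \cite[Theorem 4.12]{Heo}. The second concerns the Grothendieck ring $\cK$ of extremal weight crystals of nonnegative level (even level in types $\fb_\infty$ and $\fd_\infty$), and presents it as an iterated Ore extension
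\begin{equation}\label{eqn:intro}
 \cK\ \cong\ \Z\ps{{\bf h}}[\zz_1;\delta_1][\zz_2;\delta_2]\cdots
\end{equation}
of a power series ring, with explicit derivations $\delta_n$ \cite[Theorem 6.8]{Heo}. The proofs use the decomposition theorems of \cite{NS12}, Kwon's spinor model and its comparison with KN tableaux, an insertion algorithm, and Jacobi--Trudi type character formulas.

In this paper we prove both results without any of these tools (Theorems \ref{thm:KN} and \ref{thm:main}). We use only the existence of $B(\lambda)$, the theory of crystal bases in finite rank including KN tableaux, and the Pieri rule for Schur functions. A connected crystal is recognized from the highest weights of its finite rank pieces (Lemma \ref{lem:recognition}), and the first result follows at once. For the second, we tensor an extremal weight crystal with the crystal of columns, and raise an element as far as possible in a large rank $n$. Raising operators only decrease letters. The column therefore splits into barred letters close to $\ov n$, which record a vertical strip, and letters bounded independently of $n$, which record a walk on dominant weights. This gives a Pieri rule (Theorem \ref{thm:Pieri}). It yields both the level-zero subring and the derivations $\delta_n$, while the coefficient ring is found by unitriangularity.

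In types $\fb_\infty$ and $\fc_\infty$ we obtain \eqref{eqn:intro} exactly as stated in \cite{Heo}. In type $\fd_\infty$ that statement needs a correction, because the generators satisfy
\begin{equation}\label{eqn:intro relation}
 (\hh_0+\hh_2+\hh_4+\cdots)(\ov\hh_0+\hh_2+\hh_4+\cdots)=(\hh_1+\hh_3+\hh_5+\cdots)^2
\end{equation}
in $\cK$ (see Remark \ref{rem:correction}). We prove that \eqref{eqn:intro} holds, with the same derivations, once this single relation is imposed on $\Z\ps{{\bf h}}$. Our argument does not depend on the parity of the level, so it also settles the case of odd levels, which is left open in \cite{Heo} (Theorem \ref{thm:all levels}).

Several ingredients have earlier sources. Lemma \ref{lem:connected} and Proposition \ref{prop:zero tensor dominant} are results of \cite{NS12}, which we reprove, and the multiplicities in Theorem \ref{thm:Pieri} are among those expressed there by Littlewood--Richardson coefficients. Raising elements in a large subalgebra, and the passage from a Pieri rule to an Ore extension, appear in type $A$ in \cite{K11}. Shifting barred letters from one rank to the next is used at level zero in \cite{Le09}. The description of highest weight elements by walks goes back to \cite{Na93}, and the finiteness argument in Lemma \ref{lem:finite}\,(1) is close to that of \cite[Lemma 6.3]{Heo}.

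Section \ref{sec:prelim} fixes notation, and Section \ref{sec:extremal} proves the basic properties of extremal weight crystals. Section \ref{sec:tableaux} contains the tableau realization and the Pieri rule. The Grothendieck ring is determined in Section \ref{sec:ring}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lie algebras of infinite rank}
We follow the conventions of \cite{Heo}, and write $\fb,\fc,\fd$ for the three types. The index set is $I=\Z_+=\{0,1,\dots\}$. The weight lattice $P$ consists of the eventually constant sequences $\lambda=(\lambda_1,\lambda_2,\dots)=\sum_j\lambda_j\epsilon_j$ with all entries in $\Z$ or, in types $\fb$ and $\fd$, all entries in $\frac12+\Z$. We write $-L(\lambda)$ for the eventual value. The level of $\lambda$ is $L(\lambda)$ in type $\fc$ and $2L(\lambda)$ otherwise. For $i\ge1$ we have $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $\pair{\lambda}{i}=\lambda_i-\lambda_{i+1}$. Put
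\[ \Pi_a=(0^a,-1,-1,\dots)\quad(a\ge0),\qquad \ov\Pi_0=(1,-1,-1,\dots). \]
The remaining root data and the fundamental weights $\Lambda_i$ are as follows.
\[
\begin{array}{c|c|c|l}
 &\alpha_0&\pair{\lambda}{0}&\text{fundamental weights}\\ \hline
 \fb&-\epsilon_1&-2\lambda_1&\Lambda_0=\Pi_0/2,\quad \Lambda_a=\Pi_a\ (a\ge1)\\
 \fc&-2\epsilon_1&-\lambda_1&\Lambda_a=\Pi_a\ (a\ge0)\\
 \fd&-\epsilon_1-\epsilon_2&-\lambda_1-\lambda_2&\Lambda_0=\Pi_0/2,\quad\Lambda_1=\ov\Pi_0/2,\quad\Lambda_a=\Pi_a\ (a\ge2)
\end{array}
\]
Let $P^+=\bigoplus_i\Z_+\Lambda_i$, and let $P^+_{\rm int}$ be the set of its elements with integer entries, including $0$. The entries of $\xi\in P^+$ decrease weakly and lie in $[-L(\xi),L(\xi)]$. Let $p(\xi)$ be the number of entries different from $-L(\xi)$. The dominant weights with $L=1$ are the $\Pi_a$ and, in type $\fd$, also $\ov\Pi_0$. We write $\eta\ge\xi$ if $\eta-\xi\in\sum_i\Z_+\alpha_i$.

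\begin{lem}\label{lem:finite}
Let $\xi\in P^+$.
\begin{enumerate}
\item Only finitely many $\eta\in P^+$ satisfy $\eta\ge\xi$.
\item Only finitely many of the weights $\xi\pm\epsilon_j$ are dominant.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The last nonzero entry of a nonempty sum of simple roots is negative. Since all entries of $\eta$ lie in $[-L(\xi),L(\xi)]$, this forces $\eta_j=\xi_j$ for $j>p(\xi)$, and leaves finitely many choices for the other entries.
(2) For $j>p(\xi)+1$, the sequences $\xi\pm\epsilon_j$ are not weakly decreasing.
\end{proof}

Let $\cP$ be the set of partitions, and put $\varpi_\mu=\sum_j\mu_j\epsilon_j$ for $\mu\in\cP$. In Sections \ref{sec:prelim}--\ref{sec:tableaux}, the rank $n$ is at least $4$. Let $W_n$ be the subgroup of the Weyl group $W$ generated by the $s_i$ with $i<n$. It acts by signed permutations of the first $n$ entries. A weight $\lambda$ is \emph{$n$-dominant} if $\pair{\lambda}{i}\ge0$ for $i<n$. We denote by $\lambda[n]$ the unique $n$-dominant element of $W_n\lambda$.

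\subsection{Crystals}
Let $U_n\subset U_q(\g)$ be generated by $e_i,f_i$ $(i<n)$ and the whole Cartan part, so that weights always lie in $P$. A crystal is \emph{regular} if, for each $n$, its arrows of colors $i<n$ make it a disjoint union of crystals of finite-dimensional irreducible $U_n$-modules. For an element $x$, let $C_n(x)$ be its component for these colors, and let $C(x)=\bigcup_nC_n(x)$. We say that $x$ is \emph{$n$-highest} if $\varepsilon_i(x)=0$ for $i<n$.

We use the following standard facts about regular crystals (see \cite{Kas91}). The component $C_n(x)$ has a unique $n$-highest element, denoted by $x[n]$. It is obtained from $x$ by operators $\te_i$ $(i<n)$, and its weight determines $C_n(x)$ up to isomorphism. Each weight in $W_n\wt x[n]$ belongs to exactly one element of $C_n(x)$, and for each $i<n$ this element has $\varepsilon_i=0$ or $\varphi_i=0$.

Tensor products of regular crystals are regular. Our convention is that $\te_i$ acts on the left factor of $u\otimes v$ if $\varphi_i(u)\ge\varepsilon_i(v)$, and on the right factor otherwise. Hence
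\begin{equation}\label{eqn:highest}
 u\otimes v\text{ is $n$-highest}\iff u\text{ is $n$-highest and }\varepsilon_i(v)\le\pair{\wt u}{i}\text{ for }i<n.
\end{equation}
Writing $\te_i^{\max}x=\te_i^{\,\varepsilon_i(x)}x$, we also have
\begin{equation}\label{eqn:factorwise}
 \te_i^{\max}(x_1\otimes\dots\otimes x_k)=\te_i^{\max}x_1\otimes\dots\otimes\te_i^{\max}x_k
 \quad\text{if all }\varphi_i(x_j)=0.
\end{equation}

\section{Extremal weight crystals}\label{sec:extremal}

\subsection{Reduction to finite rank}
We recall what we need from \cite[Section 8]{Kas94}. For $\lambda\in P$, the extremal weight module $V(\lambda)$ is integrable and is generated by an extremal vector $v$ of weight $\lambda$. This means that there are vectors $v_w$ $(w\in W)$ with $v_1=v$ such that, for $k=\pair{w\lambda}{i}$,
\[ e_iv_w=0,\ \ f_i^{(k)}v_w=v_{s_iw}\ \text{ if }k\ge0,\qquad f_iv_w=0,\ \ e_i^{(-k)}v_w=v_{s_iw}\ \text{ if }k\le0. \]
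The module has a crystal base $(\sL,B(\lambda))$ with $v\in\sL$, and the class $b_\lambda$ of $v$ lies in $B(\lambda)$. For $\lambda\in P^+$ this is the usual highest weight crystal.

\begin{lem}[cf. {\cite[Proposition 3.6]{NS12}}]\label{lem:connected}
The crystal $B(\lambda)$ is regular and connected, and $\wt b_\lambda[n]=\lambda[n]$ for all $n$.
\end{lem}
\begin{proof}
Choose $w\in W_n$ with $w\lambda=\lambda[n]$. The vectors $v$ and $v_w$ are obtained from each other by Kashiwara operators of colors $i<n$. Thus $V_n=U_nv=U_nv_w$ is an integrable highest weight $U_n$-module, hence irreducible with highest weight $\lambda[n]$. Let $(\sL_n,B_n)$ be its crystal base generated by $v_w$. Then $\sL_n\subset\sL$. The induced map $\iota:\sL_n/q\sL_n\to\sL/q\sL$ commutes with $\te_i,\tf_i$ $(i<n)$ and sends the class of $v$ to $b_\lambda$. Since $B_n$ is connected, $\iota(B_n)=C_n(b_\lambda)$.

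Suppose that $\iota(b)=\iota(b')$ for $b,b'\in B_n$. A product of raising operators that takes $b$ to the highest weight element takes $b'$ to a nonzero element of the same weight, so $b=b'$. Thus $\iota$ maps a basis injectively into a basis. It is therefore injective, which implies $\sL\cap V_n=\sL_n$. As $V(\lambda)=\bigcup_nV_n$, we get $\sL=\bigcup_n\sL_n$ and $B(\lambda)=\bigcup_n\iota(B_n)$. All three assertions follow.
\end{proof}

In particular, each weight in $W\lambda$ belongs to exactly one element of $B(\lambda)$. We call these elements \emph{extremal}. For each $i\in I$ they have $\varepsilon_i=0$ or $\varphi_i=0$.

\begin{lem}\label{lem:recognition}
Let $x$ be an element of a regular crystal. Then $C(x)\cong B(\lambda)$ if and only if $\wt x[n]=\lambda[n]$ for all large $n$.
\end{lem}
\begin{proof}
Each element of $B(\lambda)$ lies in $C_n(b_\lambda)$ for large $n$, so the condition is necessary. Suppose that it holds for $n\ge m$. For such $n$ there is an isomorphism $\psi_n:C_n(x)\to C_n(b_\lambda)$. It sends $x[m]$ to $b_\lambda[m]$, since these are the only elements of weight $\lambda[m]\in W_n\lambda$. Hence $\psi_{n+1}$ extends $\psi_n$, and the union of the $\psi_n$ is an isomorphism $C(x)\to B(\lambda)$.
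\end{proof}

For $\mu\in\cP$, $\xi\in P^+$ and $n>p(\xi)+\ell(\mu)+1$, put
\[ \omega_n(\mu,\xi)=\xi-\mu_1\epsilon_n-\mu_2\epsilon_{n-1}-\cdots. \]
This weight is $n$-dominant, and $\omega_n(\mu,\xi)[N]=\omega_N(\mu,\xi)$ for $N\ge n$. By Lemma \ref{lem:recognition}, the crystal
\[ B(\mu,\xi)=B(\omega_n(\mu,\xi)) \]
does not depend on $n$ up to isomorphism, and distinct pairs $(\mu,\xi)$ give non-isomorphic crystals. The same lemma gives $B(\emptyset,\xi)\cong B(\xi)$ and $B(\mu,0)\cong B(\varpi_\mu)$.

Every $B(\lambda)$ of nonnegative level is of this form. Indeed, for large $n$ the entries of $\lambda[n]$ below $-L(\lambda)$ come last among the first $n$ entries, and replacing them by $-L(\lambda)$ gives a dominant weight $\xi$.

We write $u_n$ for the extremal element of $B(\mu,\xi)$ of weight $\omega_n(\mu,\xi)$. It is $n$-highest, and each $u\in B(\mu,\xi)$ satisfies $u[n]=u_n$ for large $n$.

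\subsection{Tensor products with highest weight crystals}

\begin{prop}[cf. {\cite[Section 4]{NS12}}]\label{prop:zero tensor dominant}
For $\mu\in\cP$ and $\xi\in P^+$, we have $B(\varpi_\mu)\otimes B(\xi)\cong B(\mu,\xi)$.
\end{prop}
\begin{proof}
Let $x=u\otimes b\in B(\mu,0)\otimes B(\xi)$, and choose $m$ with $\xi-\wt b\in\sum_{i<m}\Z_+\alpha_i$. For large $n$, \eqref{eqn:highest} gives $x[n]=u_n\otimes b'$, where $\wt b\le\wt b'\le\xi$. For $i\ge m$ we have $\varepsilon_i(b')=0$, because $\wt b'+\alpha_i\not\le\xi$. For $i<m$ and large $n$ we have $\varepsilon_i(b')\le\pair{\omega_n(\mu,0)}{i}=0$. So $b'=b_\xi$. Thus every $x$ satisfies $x[n]=u_n\otimes b_\xi$ for large $n$. The tensor product is therefore connected, and Lemma \ref{lem:recognition} applies.
\end{proof}

For $\xi,\eta\in P^+$ we have the usual decomposition
\begin{equation}\label{eqn:dominant tensor dominant}
 B(\xi)\otimes B(\eta)\ \cong\ B(\eta)\otimes B(\xi)\ \cong\ B(\xi+\eta)\oplus\bigoplus_{\zeta\in P^+,\ \zeta<\xi+\eta}B(\zeta)^{\oplus m_\zeta}
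\end{equation}
with finite $m_\zeta$. Indeed, all weights are at most $\xi+\eta$, so each element can be raised to one killed by every $\te_i$. The elements of a given weight $\zeta$ lie in $C_n(b_\xi)\otimes C_n(b_\eta)$ for one large $n$. Hence $m_\zeta$ is a finite rank tensor product multiplicity, and it is symmetric in $\xi$ and $\eta$.

\section{Tableaux and the Pieri rule}\label{sec:tableaux}

\subsection{Kashiwara--Nakashima tableaux}
Let ${\bf B}$ be the crystal of letters
\[ \cdots<\ov2<\ov1<0<1<2<\cdots, \]
where $0$ occurs only in type $\fb$, and $1,\ov1$ are incomparable in type $\fd$. The letters $j$ and $\ov j$ have \emph{index} $j$ and weights $\epsilon_j$ and $-\epsilon_j$. The letter $0$ has index and weight $0$. For $i\ge1$ the $i$-arrows are $\ov{i+1}\to\ov i$ and $i\to i+1$. The $0$-arrows are
\[ \ov1\to0\to1\ \ (\fb),\qquad \ov1\to1\ \ (\fc),\qquad \ov2\to1,\ \ \ov1\to2\ \ (\fd). \]
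This crystal is regular, and
\begin{equation}\label{eqn:letters}
 \varepsilon_i(x)=\max\{0,-\pair{\wt x}{i}\}\quad(x\ne0),\qquad \varepsilon_i(0)=\delta_{i0}.
\end{equation}

For $n>\ell(\mu)$, let $\KN_n(\mu)$ be the set of KN tableaux of shape $\mu$ and rank $n$ (see \cite{KN94}, or \cite[Definition 4.7]{Heo} for the present labels). Read a tableau by columns from right to left, each from top to bottom. The theorem of Kashiwara and Nakashima \cite{KN94} says that this identifies $\KN_n(\mu)$ with a single component of ${\bf B}^{\otimes|\mu|}$ for the colors $i<n$, of highest weight $\varpi_\mu[n]$. The tableau $T_\mu$ whose $j$-th row is filled with $j$ belongs to every $\KN_n(\mu)$. Lecouvey's crystal \cite{Le09} is the union $\KN(\mu)=\bigcup_n\KN_n(\mu)$ with the induced operators.

\begin{thm}\label{thm:KN}
For $\mu\in\cP$, there is an isomorphism $\KN(\mu)\cong B(\varpi_\mu)$ sending $T_\mu$ to $b_{\varpi_\mu}$.
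\end{thm}
\begin{proof}
We have $\KN_n(\mu)=C_n(T_\mu)$. So $\KN(\mu)=C(T_\mu)$ and $\wt T_\mu[n]=\varpi_\mu[n]$, and Lemma \ref{lem:recognition} gives the isomorphism. The image of $T_\mu$ is the only element of weight $\varpi_\mu$.
\end{proof}

Put $\Col_k=\KN((1^k))\cong B((1^k),0)$. The admissibility condition of \cite{KN94} holds for any given column once $n$ is large. So $\Col_k$ consists of all words $x_1\otimes\dots\otimes x_k$ in which each adjacent pair satisfies
\[ x_j<x_{j+1},\quad\text{or}\quad x_j=x_{j+1}=0\ \ (\fb),\quad\text{or}\quad\{x_j,x_{j+1}\}=\{1,\ov1\}\ \ (\fd). \]

\subsection{The Pieri rule}

\begin{df}
For $\xi\in P^+$, let $\Col_k(\xi)$ be the set of $c\in\Col_k$ such that $\varepsilon_i(c)\le\pair{\xi}{i}$ for all $i\in I$.
\end{df}

We regard a column $c$ as a walk from $\xi$ to $\xi+\wt c$, whose steps are the weights of its letters. By \eqref{eqn:highest} and \eqref{eqn:letters}, $c$ lies in $\Col_k(\xi)$ if and only if the walk stays in $P^+$ and uses the letter $0$ only at weights $\eta$ with $\pair{\eta}{0}>0$.

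\begin{thm}\label{thm:Pieri}
For $\mu\in\cP$, $\xi\in P^+$ and $k\ge0$, we have
\[ B(\mu,\xi)\otimes\Col_k\ \cong\ \bigoplus_{s=0}^k\ \bigoplus_{\nu}\ \bigoplus_{c\in\Col_{k-s}(\xi)}B(\nu,\xi+\wt c), \]
where $\nu$ runs over the partitions such that $\nu/\mu$ is a vertical strip of size $s$.
\end{thm}
\begin{proof}
Put $L=L(\xi)$ and $r=\ell(\mu)+k$. Throughout, $m$ and $n$ satisfy $m>p(\xi)$ and $n>m+r+1$. Let $\nu/\mu$ be a vertical strip of size $s\le k$, and let $c\in\Col_{k-s}$ have letters of index at most $m$. Let $d_n(\nu)$ be the column with letters $\ov{n+1-j}$, where $j$ runs over the rows of $\nu/\mu$. These letters have index greater than $m+1$, so $d_n(\nu)\otimes c\in\Col_k$. Set
\[ x_n(\nu,c)=u_n\otimes d_n(\nu)\otimes c\ \in\ B(\mu,\xi)\otimes\Col_k. \]

\emph{Step 1. The element $x_n(\nu,c)$ is $n$-highest if and only if $c\in\Col_{k-s}(\xi)$.}
The letters of $d_n(\nu)$ add the boxes of $\nu/\mu$ from top to bottom. So all partial sums of weights in $u_n\otimes d_n(\nu)$ are $n$-dominant, and this element is $n$-highest by \eqref{eqn:highest} and \eqref{eqn:letters}. Its weight agrees with $\xi$ on $\alpha_i^\vee$ for $i\le m$, while $\varepsilon_i(c)=0$ for $i>m$. The claim now follows from \eqref{eqn:highest}.

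\emph{Step 2. The pairs $(\nu,c)$ in the statement give distinct components, isomorphic to $B(\nu,\xi+\wt c)$.}
We claim that
\begin{equation}\label{eqn:shift}
 \te_{n-r+1}^{\max}\cdots\te_{n-1}^{\max}\,\te_n^{\max}\,x_n(\nu,c)=x_{n+1}(\nu,c).
\end{equation}
By descending induction on $i$, the following holds just before $\te_i^{\max}$ is applied: the first factor is the extremal element of weight $s_{i+1}\cdots s_n\,\omega_n(\mu,\xi)$, and the only change in the column is that each $\ov j$ with $j>i$ has become $\ov{j+1}$. Indeed, the $(i+1)$-th entry of this weight is $-L$ and its $i$-th entry is at most $-L$. The column contains none of $\ov{i+1}$, $i$, $i+1$. So $\varphi_i$ vanishes on every factor. By \eqref{eqn:factorwise}, $\te_i^{\max}$ reflects the weight of the first factor by $s_i$ and changes $\ov i$, if present, to $\ov{i+1}$. This completes the induction. At the end the first factor has weight $\omega_{n+1}(\mu,\xi)$, which proves \eqref{eqn:shift}.

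Now let $c\in\Col_{k-s}(\xi)$. By Step 1 and \eqref{eqn:shift}, we have $x_n(\nu,c)[N]=x_N(\nu,c)$ for all $N\ge n$, and this element has weight $\omega_N(\nu,\xi+\wt c)$. By Lemma \ref{lem:recognition}, the component containing these elements is isomorphic to $B(\nu,\xi+\wt c)$. If $(\nu',c')$ gives the same component, then $x_N(\nu,c)=x_N(\nu',c')$ for large $N$, so $(\nu,c)=(\nu',c')$.

\emph{Step 3. There are no other components.}
Let $x=u\otimes y\in B(\mu,\xi)\otimes\Col_k$. Choose $m$ to bound the indices of the letters of $y$, and then choose $n$ so large that $u[n]=u_n$. Then $x[n]=u_n\otimes y'$ for a column $y'$ with letters of index at most $n$. Raising operators only decrease letters, so every letter of $y'$ of index greater than $m$ is barred. Write $y'=d\otimes c$, where $d$ consists of these letters.

Put $\nu_j=\mu_j+1$ if $\ov{n+1-j}$ occurs in $d$, and $\nu_j=\mu_j$ otherwise. For $1\le j\le n-m$, the $(n+1-j)$-th entry of $\wt x[n]$ is $-L-\nu_j$. Since this weight is $n$-dominant, $\nu$ is a partition. Hence $\nu/\mu$ is a vertical strip and $x[n]=x_n(\nu,c)$. By Step 1, the pair $(\nu,c)$ is one of those in the statement.
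\end{proof}

\section{The Grothendieck ring}\label{sec:ring}

\subsection{The category and its Grothendieck ring}
Let $\cC$ be the category of crystals isomorphic to
\[ \bigoplus_{\mu\in\cP,\ \xi\in P^+_{\rm int}}B(\mu,\xi)^{\oplus m(\mu,\xi)}, \]
where each $m(\mu,\xi)$ is finite and only finitely many $\mu$ occur. By Proposition \ref{prop:zero tensor dominant}, this is the category of \cite[Section 6.1]{Heo}. Its Grothendieck group $\cK$ consists of the formal sums $\sum m(\mu,\xi)[B(\mu,\xi)]$ with integer coefficients in which only finitely many $\mu$ occur. Write $[\xi]=[B(\xi)]$ and $Z_k=[\Col_k]$, and put
\[ \cK^0=\bigoplus_{\mu\in\cP}\Z[B(\varpi_\mu)],\qquad \cK^+=\prod_{\xi\in P^+_{\rm int}}\Z[\xi]. \]
Let $\cC^+$ consist of the objects whose classes lie in $\cK^+$. Replacing $P^+_{\rm int}$ by $P^+$, we define $\widehat\cC$, $\widehat\cK$ and $\widehat\cK^+$. Everything in this subsection applies to them without change.

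Products of copies of $\Z$, including power series rings, carry the product topology. An additive map between them is continuous exactly when each coefficient of the output depends on finitely many coefficients of the input.

By Lemma \ref{lem:finite}\,(1), for each $\zeta\in P^+$ only finitely many pairs of dominant weights satisfy $\xi+\eta\ge\zeta$. So by \eqref{eqn:dominant tensor dominant}, $\cC^+$ is closed under tensor products, and $\cK^+$ is a commutative ring with continuous multiplication. By Lemma \ref{lem:finite}\,(2), only finitely many walks of length $k$ in $P^+$ end at a given weight. So
\[ D_k[\xi]=\sum_{c\in\Col_k(\xi)}[\xi+\wt c] \]
extends to a continuous additive map $D_k:\cK^+\to\cK^+$. Note that $D_0$ is the identity.

\begin{prop}\label{prop:ring}
The category $\cC$ is closed under tensor products, so that $\cK$ is an associative ring with unit $Z_0$. Moreover, the following hold.
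\begin{enumerate}
\item The map $\Psi^0:[B(\varpi_\mu)]\mapsto s_\mu$ is an isomorphism from $\cK^0$ onto the ring of symmetric functions. In particular, $\cK^0$ is the polynomial ring $\Z[Z_1,Z_2,\dots]$.
\item Multiplication $\cK^0\otimes_\Z\cK^+\to\cK$ is bijective.
\item For $f\in\cK^+$ and $k\ge0$, we have $fZ_k=\sum_{s=0}^kZ_s\,D_{k-s}(f)$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{prop:zero tensor dominant}, each object of $\cC$ is a finite sum $\bigoplus_\mu B(\varpi_\mu)\otimes X_\mu$, where the $X_\mu\in\cC^+$ are unique up to isomorphism. Hence $\cC$ is stable under tensoring on the right with objects of $\cC^+$. It is stable under tensoring on the right with $\Col_k$, by Theorem \ref{thm:Pieri} and the finiteness just noted. The same theorem shows that $B(\varpi_\mu)$ is a summand of $\Col_{\mu'_1}\otimes\Col_{\mu'_2}\otimes\cdots$, where $\mu'$ is the conjugate partition. Since $\cC$ is closed under summands and finite sums, it is closed under all tensor products.

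Statement (2) follows from the first sentence of this proof, and (3) is Theorem \ref{thm:Pieri} for $\mu=\emptyset$. For (1), note that $\Col_k(0)$ is empty for $k\ge1$, because every letter has an incoming arrow. So Theorem \ref{thm:Pieri} for $\xi=0$, together with the Pieri rule for Schur functions \cite[I.5]{Macd}, gives $\Psi^0(xZ_k)=\Psi^0(x)s_{(1^k)}$ for $x\in\cK^0$. The map $\Psi^0$ is bijective and the $s_{(1^k)}$ are free polynomial generators, so (1) follows.
\end{proof}

Put $H_a=[\Pi_a]$. In type $\fd$, put also $\ov H_0=[\ov\Pi_0]$, and $\ov H_a=H_a$ for $a\ge1$.

\begin{lem}\label{lem:walks}
For $a,k\ge0$ we have the following identities, where empty sums are zero.
\begin{align*}
(\fc)\qquad D_kH_a&=\sum_{j=0}^{\min\{a,k\}}H_{a+k-2j},\\
(\fb)\qquad D_kH_a&=\sum_{j=0}^{\min\{a,k\}}H_{a+k-2j}+\sum_{j=1}^{k-a}H_{k-a-j},\\
(\fd)\qquad D_kH_0&=\sum_{0\le2j\le k}H_{k-2j},\qquad D_k\ov H_0=\sum_{0\le2j\le k}\ov H_{k-2j},\\
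 D_kH_a&=\sum_{j=0}^{\min\{\lfloor\frac{a+k}2\rfloor,k\}}H_{a+k-2j}+\sum_{0\le2j\le k-a}\ov H_{k-a-2j}\qquad(a\ge1).
\end{align*}
\end{lem}
\begin{proof}
The walks stay among the dominant weights with $L=1$. For $j\ge1$, the letter $\ov j$ steps down from $\Pi_j$ to $\Pi_{j-1}$, and the letter $j$ steps back up. The only other steps are a loop $0$ at $\Pi_0$ in type $\fb$, and $1:\Pi_1\to\ov\Pi_0$ and $\ov1:\ov\Pi_0\to\Pi_1$ in type $\fd$.

In type $\fc$, a column goes down $j\le\min\{a,k\}$ times and then up $k-j$ times. In type $\fb$, it may also go down $a$ times, loop $j\ge1$ times, and go up $k-a-j$ times.

In type $\fd$, a column starting at $\Pi_0$ or $\ov\Pi_0$ makes $j$ round trips to $\Pi_1$ and then goes up $k-2j$ times. This gives the first two formulas. Now let $a\ge1$. A column starting at $\Pi_a$ with no letter of index $1$ goes down $j<a$ times and then up. Any other column reaches $\Pi_0$ or $\ov\Pi_0$ in its first $a$ steps, and continues as an arbitrary column starting there. Thus
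\[ D_kH_a=\sum_{j=0}^{\min\{a-1,k\}}H_{a+k-2j}+D_{k-a}H_0+D_{k-a}\ov H_0, \]
where the last two terms are absent if $k<a$. This is the stated formula.
\end{proof}

\subsection{The subalgebra $\cK^+$}
Let ${\bf y}=\{\yy_i\,|\,i\in I\}$ and ${\bf h}=\{\hh_a\,|\,a\ge0\}$ be sets of commuting variables, with an extra variable $\ov\hh_0$ added to ${\bf h}$ in type $\fd$. As in \cite{Heo}, a power series is an arbitrary formal $\Z$-linear combination of monomials. In type $\fd$, put
\[ {\tt u}=\hh_0+\sum_{j\ge1}\hh_{2j},\qquad {\tt v}=\ov\hh_0+\sum_{j\ge1}\hh_{2j},\qquad {\tt w}=\sum_{j\ge0}\hh_{2j+1}. \]
Define
\[ \cA_0=\begin{cases}\Z\ps{{\bf h}}&\text{in types $\fb$ and $\fc$},\\ \Z\ps{{\bf h}}/({\tt uv}-{\tt w}^2)&\text{in type $\fd$}.\end{cases} \]

We shall use the classical products of spin crystals, which read as follows in $\widehat\cK^+$:
\begin{equation}\label{eqn:spin}
\begin{aligned}
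(\fb)\quad&[\Lambda_0]^2=\sum_{a\ge0}H_a,\\
(\fd)\quad&[\Lambda_0]^2=\sum_{j\ge0}H_{2j},\qquad[\Lambda_1]^2=\sum_{j\ge0}\ov H_{2j},\qquad[\Lambda_0][\Lambda_1]=\sum_{j\ge0}H_{2j+1}.
\end{aligned}
\end{equation}
To check them, recall that all elements of a spin crystal $B(\Lambda_j)$ are extremal. Their weights are the sequences $(\pm\frac12,\pm\frac12,\dots)$ with a finite number of plus signs, and in type $\fd$ this number is congruent to $j$ modulo $2$. By \eqref{eqn:highest}, the coefficient of $[\zeta]$ in $[\Lambda_i][\Lambda_j]$ is $1$ if $\zeta-\Lambda_i$ is such a weight, and $0$ otherwise. Taking $\zeta=\Pi_a$ and $\zeta=\ov\Pi_0$ gives \eqref{eqn:spin}.

\begin{thm}\label{thm:positive}
There are isomorphisms of topological rings
\[ \Z\ps{{\bf y}}\to\widehat\cK^+,\quad \yy_i\mapsto[\Lambda_i],\qquad\text{and}\qquad
 \Phi^+:\cA_0\to\cK^+,\quad\hh_a\mapsto H_a,\ \ \ov\hh_0\mapsto\ov H_0. \]
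\end{thm}
\begin{proof}
Let $S$ be $P^+$ or $P^+_{\rm int}$. Suppose that for each $\xi\in S$ we are given an element $M_\xi$, equal to $[\xi]$ plus a possibly infinite combination of the $[\zeta]$ with $\zeta<\xi$. Then the map
\[ \Z^S\longrightarrow\prod_{\xi\in S}\Z[\xi],\qquad (a_\xi)\longmapsto\sum_\xi a_\xi M_\xi \]
is a well-defined homeomorphism. Indeed, each set $\{\xi\in S\,|\,\xi\ge\zeta\}$ is finite by Lemma \ref{lem:finite}\,(1), and the output coefficients on this set are obtained from the input coefficients on it by a unitriangular integer matrix.

By \eqref{eqn:dominant tensor dominant}, we may take $M_\xi=\prod_i[\Lambda_i]^{m_i}$ for $\xi=\sum_im_i\Lambda_i$. With $S=P^+$, this gives the first isomorphism. In types $\fb$ and $\fc$, the $\Pi_a$ freely generate the monoid $P^+_{\rm int}$, and the monomials in the $H_a$ give the second.

In type $\fd$, the case $S=P^+_{\rm int}$ shows that the first isomorphism identifies $\cK^+$ with the ring of series whose terms have even total degree in $\yy_0,\yy_1$. Identify $\hh_a$ with $\yy_a$ for $a\ge2$, and put $R=\Z\ps{\hh_2,\hh_3,\dots}$. Replacing $\hh_0,\ov\hh_0,\hh_1$ by ${\tt u},{\tt v},{\tt w}$ is a continuous change of variables with continuous inverse, so $\Z\ps{{\bf h}}=R\ps{{\tt u},{\tt v},{\tt w}}$. By \eqref{eqn:spin}, the required assignment is the $R$-algebra map
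\[ {\tt u}\mapsto\yy_0^2,\qquad{\tt v}\mapsto\yy_1^2,\qquad{\tt w}\mapsto\yy_0\yy_1. \]
It kills ${\tt uv}-{\tt w}^2$. Dividing degree by degree in ${\tt u},{\tt v},{\tt w}$, we see that every series is congruent modulo this element to one of the form $f({\tt u},{\tt v})+{\tt w}\,g({\tt u},{\tt v})$. The map takes the series of this form homeomorphically onto $\cK^+$, as it is a bijection on monomials. This proves the claim.
\end{proof}

\begin{rem}\label{rem:correction}
Theorems 6.4 and 6.8 of \cite{Heo} are stated with $\cA_0=\Z\ps{{\bf h}}$ in type $\fd$ as well. This cannot hold, since both sides of \eqref{eqn:intro relation} map to $[\Lambda_0]^2[\Lambda_1]^2$. Dropping continuity does not help. By Specker's theorem \cite{Sp50}, every additive map from a countable product of copies of $\Z$ to $\Z$ depends on finitely many coordinates. So an additive map $\Z\ps{{\bf h}}\to\cK$ is determined by its values on monomials.
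\end{rem}

\subsection{Realization of the Grothendieck ring}
For a variable $\hh\in{\bf h}$, let $\Delta_k(\hh)$ be the corresponding right-hand side in Lemma \ref{lem:walks}, with $H_a,\ov H_0$ replaced by $\hh_a,\ov\hh_0$. Put $\zz_0=1$. For $n\ge1$, define inductively the Ore extension
\[ \cA_n=\cA_{n-1}[\zz_n;\delta_n]=\bigoplus_{j\ge0}\zz_n^j\cA_{n-1},\qquad a\zz_n=\zz_na+\delta_n(a)\quad(a\in\cA_{n-1}), \]
where $\delta_n$ is the derivation of $\cA_{n-1}$ that is continuous on $\cA_0$ and satisfies
\begin{equation}\label{eqn:delta}
 \delta_n(\zz_k)=0\quad(k<n),\qquad\delta_n(\hh)=\sum_{s=0}^{n-1}\zz_s\,\Delta_{n-s}(\hh)\quad(\hh\in{\bf h}).
\end{equation}
Continuity means that, in the decomposition $\cA_{n-1}=\bigoplus_\beta\zz^\beta\cA_0$ over the monomials in $\zz_1,\dots,\zz_{n-1}$, each component of $\delta_n|_{\cA_0}$ is continuous. Put $\cA=\bigcup_n\cA_n$. The formulas \eqref{eqn:delta} are those of \cite[Section 6.3]{Heo}, where the index $b$ is to be read as $n$.

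\begin{thm}\label{thm:main}
The derivations $\delta_n$ exist and are unique. There is an isomorphism of $\Z$-algebras $\Psi:\cK\to\cA$ such that
\[ [B(\Pi_a)]\mapsto\hh_a,\qquad[B(\ov\Pi_0)]\mapsto\ov\hh_0\ \ (\text{in type }\fd),\qquad[B(\varpi_{(1^k)})]\mapsto\zz_k. \]
If we identify $\zz_k$ with $s_{(1^k)}$, then $\Psi=\Psi^0\otimes(\Phi^+)^{-1}$ on $\cK=\cK^0\otimes_\Z\cK^+$.
\end{thm}
\begin{proof}
Let $\cK_n=\bigoplus_\beta Z^\beta\cK^+$, where $Z^\beta$ runs over the monomials in $Z_1,\dots,Z_n$. By Proposition \ref{prop:ring}, $\cK_n$ is the subring generated by $\cK^+$ and $Z_1,\dots,Z_n$, and
\[ \cK_n=\bigoplus_{j\ge0}Z_n^j\,\cK_{n-1},\qquad\cK=\bigcup_n\cK_n. \]
The inner derivation $\partial_n(x)=xZ_n-Z_nx$ of $\cK$ kills every $Z_k$, and satisfies
\[ \partial_n(f)=\sum_{s=0}^{n-1}Z_s\,D_{n-s}(f)\qquad(f\in\cK^+). \]
So it preserves $\cK_{n-1}$ and is continuous on $\cK^+$, and $\cK_n=\cK_{n-1}[Z_n;\partial_n]$.

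Theorem \ref{thm:positive} identifies $\cK_0$ with $\cA_0$. Suppose that this identification has been extended to $\cK_{n-1}\cong\cA_{n-1}$ with $Z_k\mapsto\zz_k$. By Lemma \ref{lem:walks}, $\partial_n$ becomes a derivation satisfying \eqref{eqn:delta}, so $\delta_n$ exists. It is unique because polynomials are dense in the Hausdorff ring $\cA_0$. The identification therefore extends to $\cK_n\cong\cA_n$ by $Z_n\mapsto\zz_n$. The union of these maps is $\Psi$.
\end{proof}

Finally, we include the odd levels in types $\fb$ and $\fd$. Regard the variables in ${\bf h}$ as elements of $\Z\ps{{\bf y}}$ through Theorem \ref{thm:positive}. Thus $\hh_a=\yy_a$ when $\Pi_a=\Lambda_a$, and the remaining ones are given by \eqref{eqn:spin}. For the spin variables, put
\[ \Delta_k(\yy_0)=\yy_0\quad(\fb),\qquad\quad\Delta_k(\yy_i)=\yy_{(i+k)\bmod2}\ \text{ for }i=0,1\quad(\fd). \]
Define $\widehat\cA$ in the same way as $\cA$, starting from $\Z\ps{{\bf y}}$ and imposing \eqref{eqn:delta} for the variables in ${\bf y}$.

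\begin{thm}\label{thm:all levels}
The algebra $\widehat\cA$ is well defined. There is an isomorphism $\widehat\cK\to\widehat\cA$ sending $[B(\Lambda_i)]$ to $\yy_i$ and $[B(\varpi_{(1^k)})]$ to $\zz_k$.
\end{thm}
\begin{proof}
The dominant weights with $L=\frac12$ are $\Lambda_0$ in type $\fb$, and $\Lambda_0,\Lambda_1$ in type $\fd$. For each such $\xi$, the set $\Col_k(\xi)$ has exactly one element. It consists of zeros in type $\fb$, and alternates between $1$ and $\ov1$ in type $\fd$. So $D_k$ is given by $\Delta_k$ on the spin classes too, and the proof of Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
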